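\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cM}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cost}{\mathbf c}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{The Reliability Function of Communication over LQG Control Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A controller that regulates a linear Gaussian plant can also signal a message to an observer of the plant's output. We determine the reliability function of this problem: the best exponent of the probability that the message is decoded wrongly or that the realized quadratic cost exceeds its budget. The result holds at every positive rate, in every dimension, and for unstable plants. With zero state weight, it gives the exact error exponent of MIMO Gaussian feedback channels with colored noise and intersymbol interference under an almost-sure energy constraint. Pinsker found this exponent for white noise in 1968. The general exponent is the Legendre transform of the separately convex envelope of a function of two real variables, which is defined by a Riccati equation and a finite-dimensional determinant optimization. We show that the envelope cannot be omitted. For first-order ARMA noise, the exponent is Shannon's sphere-packing exponent at an explicit, rate-dependent signal-to-noise ratio.
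\end{abstract}

\section{Introduction}
When one input signal both regulates a plant and carries a message, two things can go wrong. The message may be lost, or the noise may drive the control cost over its budget. The capacity of linear quadratic Gaussian (LQG) systems, studied by Rips and Sabag \cite{RS}, identifies the rates at which both tasks can be performed. It does not say how rare failure can be made. We answer that question at all rates.

\subsection{The setup}
We use the steady-state innovations model to which \cite{RS} reduces a measurement-feedback system, with the innovations normalized:
\begin{equation}\label{model}
s_{i+1}=Fs_i+Gx_i+Ke_i,\qquad y_i=Hs_i+Jx_i+e_i,\qquad s_1=0 .
\end{equation}
Here $s_i\in\mathbb R^k$, and the $e_i\sim\mathcal N(0,I_q)$ are independent. The stage cost is $c_i=s_i^TQs_i+x_i^TSx_i$, with $Q\succeq0$ and $S\succ0$. We assume that $(F,G)$ is stabilizable, $(F,Q)$ is detectable, and $F-KH$ is stable.

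A code of length $n$ has a uniform message $m\in\{1,\dots,M_n\}$, inputs $x_i=x_i(m,y^{i-1})$, and a decision $\hat m(y^n)$. Its \emph{failure probability} at budget $p$ is
\[
P_{\mathrm f}=\Pr\Big\{\hat m\ne m\ \text{ or }\ \sum_{i=1}^nc_i>np\Big\}.
\]
The \emph{reliability function} $E(R,p)$ is the supremum of $\limsup_n-\frac1n\log P_{\mathrm f}$ over sequences of codes with $\liminf_n\frac1n\log M_n\ge R$.

\begin{remark}\label{rem}
If $Q=0$, the encoder can fall silent before it overspends. Then $E$ is the classical error exponent of a Gaussian feedback channel with memory under an almost-sure energy constraint. In general, $s_i$ is the controller's Kalman estimate. Up to a constant, $c_i$ is then the conditional mean of the physical stage cost given the controller's data. It is the physical cost itself if $Q=0$ or if the controller can reconstruct the state. We do not treat large deviations of a cost that the controller cannot observe.
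\end{remark}

\subsection{Approach and Related Work}
\textbf{Capacity:} Gaussian feedback capacity was developed in \cite{CP,Kim,SKH}, among other works. Rips and Sabag \cite{RS} bounded the LQG capacity $C_{\mathtt{LQG}}(p)$ by a convex program and proved tightness for scalar systems. Jahangiri and Talebi \cite{JT} proved tightness for vector systems. Fay and Sabag \cite{FS} and Su, Xu and Han \cite{SXH} recently closed a gap in the proof that Schalkwijk--Kailath (SK) coding \cite{SK} is optimal for scalar colored noise. These works constrain the \emph{expected} cost, and under that constraint the error can decay doubly exponentially.

\textbf{Error exponents with feedback:} Wyner \cite{Wy} showed that the SK error decays only exponentially under an almost-sure energy constraint. For white noise, Pinsker \cite{Pi} proved that the optimal exponent is Shannon's sphere-packing exponent \cite{Sh} at all rates. D'yachkov and Pinsker \cite{DP} attained it by linear transmission. We know of no corresponding result for colored noise or for control systems.

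\textbf{Large deviations and control:} Minimizing a tail probability is often dual to risk-sensitive control \cite{Ja}; see \cite{Ph,CKL}. Once a message must also be delivered, the plain Legendre duality can fail (Theorem~\ref{th:env}).

\textbf{Origin of the methods:} Our elementary codes are state-space SK schemes in the tradition of \cite{El,Kim,FS}. The converse changes the channel law, as in Haroutunian \cite{Ha}. It adapts that change from block to block, as in Augustin's method \cite{Na}. Steering the change by a potential is an idea from weak approachability \cite{Vi}. Separate convexity was studied in a game-theoretic setting by Aumann and Hart \cite{AH}.

\subsection{Contribution}
We give an exact formula for $E(R,p)$ that involves no limit over blocklengths. The converse holds for arbitrary nonlinear codes. The matching codes concatenate SK schemes and choose the risk parameter of each from the remaining budget. We also evaluate the formula for first-order ARMA noise, memoryless MIMO channels, and scalar plants with state feedback.

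\subsection{Paper Structure}
Section~\ref{s:pre} contains preliminaries, Section~\ref{s:main} the results, and Section~\ref{s:ex} examples. Section~\ref{s:der} derives the results from six lemmas, which are proved in Section~\ref{s:pf}. Section~\ref{s:con} concludes.

\section{Preliminaries}\label{s:pre}
\subsection{Notation}
Logarithms are natural, and $|a|_X^2=a^TXa$. The total cost of the time interval under discussion is $\cost$. In a block matrix, index $1$ refers to the state and index $2$ to the input or output. A function of two real variables is \emph{separately convex} if it is convex in each variable when the other is fixed.

\subsection{Risk-sensitive control}
For $\theta\ge0$ and $X\succeq0$ with $\theta K^TXK\prec I$, put
\begin{gather*}
V=(I-\theta K^TXK)^{-1},\qquad \tilde X=X+\theta XKVK^TX,\qquad \Omega=S+G^T\tilde XG,\\
K_c=\Omega^{-1}G^T\tilde XF,\qquad \mathcal R_\theta(X)=Q+F^T\tilde XF-K_c^T\Omega K_c,\\
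u_i=(\theta\Omega)^{1/2}(x_i+K_cs_i),\qquad v_i=V^{-1/2}\big(e_i-\theta VK^TX(Fs_i+Gx_i)\big).
\end{gather*}
Completing the square in $e_i$ and then in $x_i$ gives
\begin{equation}\label{square}
\theta c_i+\theta|s_{i+1}|_X^2-|e_i|^2=\theta|s_i|^2_{\mathcal R_\theta(X)}+|u_i|^2-|v_i|^2 .
\end{equation}
Let $X_\theta^{(0)}=0$ and $X_\theta^{(j+1)}=\mathcal R_\theta(X_\theta^{(j)})$. Let $\theta^*$ be the supremum of those $\theta$ for which $\theta K^TX_\theta^{(j)}K\prec I$ for all $j$. It is the inverse square of the optimal $H^\infty$ attenuation level.

We use the following standard facts from state-feedback $H^\infty$ control \cite[Ch.~3]{BB}. We have $0<\theta^*\le\infty$. For $0\le\theta<\theta^*$, the matrices $X_\theta^{(j)}$ are nondecreasing in $j$ and $\theta$, and they converge to a fixed point $X_\theta$ with $\theta K^TX_\theta K\prec I$. This is the stabilizing solution: the state recursion with $u_i=v_i=0$ is stable. In particular, $X_\theta$ is continuous in $\theta$. Its kernel is the unobservable subspace $\mathcal N$ of $(F,Q)$.

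Unless stated otherwise, we take $X=X_\theta$, and we set $\Lambda_0(\theta)=\frac12\log\det V$. By \eqref{square}, for any policy, initial state and random variable $\zeta\ge0$,
\begin{equation}\label{tilt}
\E\big[\zeta\, e^{\frac\theta2(\cost+|s_{n+1}|_X^2)}\big]=e^{\frac\theta2|s_1|_X^2+n\Lambda_0(\theta)}\,\E^\theta\big[\zeta\, e^{\frac12\sum|u_i|^2}\big],
\end{equation}
where under $\E^\theta$ the $v_i$ are independent standard Gaussian vectors. Also, for $\theta>0$ and whenever $X_\theta^{(j)}$ is defined,
\begin{equation}\label{open}
\theta|s_1|^2_{X_\theta^{(j)}}=\max_{e^j}\Big[\theta\min_{x^j}\sum_{i\le j}c_i-\sum_{i\le j}|e_i|^2\Big]
\end{equation}
over deterministic sequences. To see this, sum \eqref{square} along the Riccati recursion. The choice $u=0$ bounds the bracket by the left side. The point $u=v=0$ is stationary and the cost is convex in $x^j$, so equality is attained there.

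\subsection{Reduction to a normalized channel}
Fix $\theta\in(0,\theta^*)$ and define
\begin{equation}\label{full}
\begin{pmatrix}\bar A&\bar B\\ \bar C&\bar D\end{pmatrix}=
\begin{pmatrix}F-KH&G-KJ\\ V^{-\frac12}H+\theta V^{\frac12}K^TXF&V^{-\frac12}J+\theta V^{\frac12}K^TXG\end{pmatrix}
\begin{pmatrix}I&0\\-K_c&(\theta\Omega)^{-\frac12}\end{pmatrix}.
\end{equation}
Then $s_{i+1}=\bar As_i+\bar Bu_i+Ky_i$ and $V^{-1/2}y_i=\bar Cs_i+\bar Du_i+v_i$. Let $\cM_\theta=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ be a minimal realization of \eqref{full}.

The reachable subspace $\mathcal S$ of $(\bar A,\bar B)$ equals that of $(F-KH,G-KJ)$. Suppose the observer has a guess $\bar s_1$ with $s_1-\bar s_1\in\mathcal S$. It can compute $\bar s_{i+1}=\bar A\bar s_i+Ky_i$ and $z_i=V^{-1/2}y_i-\bar C\bar s_i$, and
\begin{equation}\label{chan}
\eta_{i+1}=A\eta_i+Bu_i,\qquad z_i=C\eta_i+Du_i+v_i,
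\end{equation}
where $\eta_1$ is a fixed linear function of $s_1-\bar s_1$.

We also split $s_i=s_i^x+s_i^y$ into the responses of $F-KH$ to $(G-KJ)x$ and to $Ky$. The observer knows $s_i^y$. The other part lies in $\mathcal S$, and $\sum|s_i^x|^2=O(\sum|x_i|^2)$ by stability.

\section{Main Results}\label{s:main}
For a block matrix $Z\succeq0$, define
\[
\lambda(Z)=\tfrac12\log\det(I+Z_{22}),\qquad \sigma(Z)=Z_{11}-Z_{12}(I+Z_{22})^{-1}Z_{21}.
\]
Call $Z\succeq0$ \emph{feasible} if $\sigma(Z)\preceq\sigma(\cM_\theta Z\cM_\theta^T)$, and \emph{balanced} if equality holds. Its rate is $r(Z)=\lambda(\cM_\theta Z\cM_\theta^T)-\lambda(Z)$. For $0<\theta<\theta^*$ and $R\in\mathbb R$, let
\begin{equation}\label{Lam}
\Lambda(\theta,R)=\Lambda_0(\theta)+\inf\{\lambda(Z):\ Z\text{ feasible},\ r(Z)\ge R\},
\end{equation}
and let $\Lambda(0,R)=0$. Let $\breve\Lambda:[0,\theta^*)\times\mathbb R\to[0,\infty]$ be the largest lower semicontinuous, separately convex function below $\Lambda$.

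\begin{theorem}[Reliability function of LQG systems]\label{th:main}
For all $R>0$ and $p>0$,
\begin{equation}\label{main}
E(R,p)=\sup_{0\le\theta<\theta^*}\Big\{\frac{\theta p}2-\breve\Lambda(\theta,R)\Big\}.
\end{equation}
The same value results if $\limsup$ is replaced by $\liminf$ in the definition of $E$.
\end{theorem}

The program \eqref{Lam} has fixed dimension, and Lemma~\ref{l:dual} gives a matching dual. After rescaling, it tends to the convex program of \cite{RS} as $\theta\to0$. This yields the following.

\begin{corollary}\label{cor}
If $p$ exceeds the minimal LQG cost $\Tr(K^TX_0K)$ and $0<R<C_{\mathtt{LQG}}(p)$, then $E(R,p)>0$.
\end{corollary}

\subsection{The optimal policy}
A balanced $Z$ defines an SK scheme of rate $r(Z)$ whose decoding error is super-exponentially small. Its cost satisfies $\frac1n\log\E e^{\theta\cost/2}\le\Lambda_0(\theta)+\lambda(Z)+o(1)$. The Chernoff bound therefore suggests \eqref{main} with $\Lambda$ in place of $\breve\Lambda$.

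The controller has two further options. It can split the time and the message unevenly, which convexifies in $R$. It can also look at the remaining budget before choosing the next $\theta$, which convexifies in $\theta$. Each option can create new gains for the other. Theorem~\ref{th:main} says that alternating them is optimal, and the gain can be strict.

\begin{theorem}[The envelope is needed]\label{th:env}
There are a system with $Q=0$ and numbers $R,p>0$ for which $E(R,p)>\sup_\theta\{\theta p/2-\Lambda(\theta,R)\}$.
\end{theorem}

\subsection{First-order ARMA noise}
For $\nu>0$ and $R>0$, let
\[
f_\nu(\theta,R)=\frac12\log\frac{1-\theta\nu}{1-\theta\nu e^{2R}}\quad\text{if }\theta\nu e^{2R}<1,
\]
and $f_\nu=\infty$ otherwise. Put $f_\nu=0$ for $R\le0$. This function is convex in $\theta$, since its power series has nonnegative coefficients. Carrying out the maximization shows that $E_{\mathrm{sp}}(R,p):=\max_{\theta\ge0}\{\theta p/2-f_1(\theta,R)\}$ is Shannon's sphere-packing exponent for white noise at signal-to-noise ratio $p$.

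\begin{theorem}[ARMA(1,1) noise]\label{th:arma}
Let $y_i=x_i+n_i$, where $n_i+\beta n_{i-1}=e_i+\alpha e_{i-1}$, $n_0=e_0=0$, and $|\alpha|,|\beta|<1$. Under the constraint $\sum x_i^2\le np$, the feedback reliability function at every $R>0$ is
\[
E(R,p)=E_{\mathrm{sp}}\Big(R,\frac p{\nu_R}\Big),\qquad \nu_R=\min_{a=\pm e^R}\Big(\frac{a+\alpha}{a+\beta}\Big)^2 .
\]
\end{theorem}

The case $\alpha=\beta$ gives Pinsker's exponent. In general, the exponent reaches zero at $p=\nu_R(e^{2R}-1)$, which is Kim's capacity equation \cite{Kim}.

\section{Examples}\label{s:ex}
\subsection{Memoryless MIMO channels}
For a scalar white-noise channel of variance $\nu$, the matrix $\cM_\theta$ is the number $(\theta\nu)^{-1/2}$. Solving $r(Z)=R$ gives $\Lambda=f_\nu$.

Now let $y_i=Jx_i+e_i$, with $J\ne0$ and $c_i=|x_i|^2$. Let $\nu_j^{-1/2}$ be the nonzero singular values of $J$. By Remark~\ref{rem:par} below, $\Lambda(\theta,R)$ is the minimum of $\sum_jf_{\nu_j}(\theta,R_j)$ subject to $\sum_jR_j=R$. The minimizer is $R_j=\frac12\log^+(\nu/\nu_j)$, with a water level $\nu$ that does not depend on $\theta$. Hence $\Lambda$ is separately convex, and
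\[
E(R,p)=\max_{0\le\theta<1/\nu}\Big\{\frac{\theta p}2-\frac12\sum_{\nu_j<\nu}\log\frac{1-\theta\nu_j}{1-\theta\nu}\Big\}.
\]

\subsection{A scalar plant with state feedback}
Let $y_i=s_{i+1}=Fs_i+x_i+e_i$, with $Q>0$ and $F$ arbitrary. Then $\bar B=0$ and $\cM_\theta=(\theta\nu)^{-1/2}$, where $1-\theta\nu=(1-\theta S)(1-\theta X_\theta)$. So, for $R>0$,
\[
\Lambda(\theta,R)=-\frac12\log\Big[e^{2R}(1-\theta X_\theta)-\frac{e^{2R}-1}{1-\theta S}\Big]
\]
if $\theta S<1$ and the bracket is positive, and $\Lambda=\infty$ otherwise. By \eqref{open}, $\theta X_\theta$ is convex in $\theta$. The bracket is therefore concave in $\theta$, and $\breve\Lambda=\Lambda$.

\section{Derivation of the Main Results}\label{s:der}
For $\rho\ge0$, let $g_\theta(\rho)=\sup\{\rho\, r(Z)-\lambda(Z):Z\text{ feasible}\}$. This function is convex and nonnegative, and $g_\theta(0)=0$. Put $h(\rho)=\frac12[(1+\rho)\log(1+\rho)-\rho\log\rho]$.

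\begin{lemma}[Duality]\label{l:dual}
Fix $\theta\in(0,\theta^*)$. Consider pairs $(\Sigma,N)$ with
\begin{equation}\label{lmi}
\Sigma\succ0,\qquad N\succeq\diag(\Sigma,I),\qquad N\succeq\cM_\theta\diag(\Sigma,I)\cM_\theta^T .
\end{equation}
(a) Every such pair satisfies $r(Z)\le\frac12\log\frac{\det N}{\det\Sigma}$ for all feasible $Z$.

(b) For $\rho>0$, minimizing over pairs with $\Psi:=N_{22}-I\succ0$,
\begin{equation}\label{dual}
g_\theta(\rho)=\min\Big\{\frac{1+\rho}2\log\frac{\det N}{\det\Sigma}-\frac12\log\det\Psi\Big\}-q\,h(\rho).
\end{equation}
At a minimizer, $N-\diag(\Sigma,I)$ has rank $q$. The value $g_\theta(\rho)$ is attained by a balanced $Z_\rho$ whose rank is at most the nullity of $N-\cM_\theta\diag(\Sigma,I)\cM_\theta^T$.

(c) The function $g_\theta$ is $C^1$ on $(0,\infty)$, with $g_\theta'(\rho)=r(Z_\rho)$. For $a>0$ and $R\in\mathbb R$,
\[
\max_{0\le\rho\le a}\{\rho R-g_\theta(\rho)\}=\inf_{\rho>0}\{\lambda(Z_\rho)+a(R-r(Z_\rho))^+\}.
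\]
\end{lemma}

\begin{remark}\label{rem:par}
Block-diagonal choices of $Z$ and of $(\Sigma,N)$ show that $g_\theta$ is additive over parallel systems. Suppose each component has $\Lambda(\theta,\cdot)$ closed and convex. Then $\Lambda(\theta,\cdot)$ for the parallel system is their infimal convolution: block-diagonal $Z$ gives one inequality, and the Legendre transform of $g_\theta$ gives the other.
\end{remark}

The next two lemmas supply the building blocks of the codes.

\begin{lemma}[Elementary code]\label{l:code}
Let $Z$ be balanced for $\theta$, and let both terminals know the initial state $s$. For all large $n$, there is a code carrying an integer number of bits, with $\log M_n\ge nr(Z)-O(\log n)$, such that
\begin{align*}
\log\E\, e^{\frac\theta2(\cost+|s_{n+1}|^2_{X_\theta})}&\le\tfrac\theta2|s|^2_{X_\theta}+n(\Lambda_0(\theta)+\lambda(Z))+O(\log n),\\
\log\Pr\{\hat m\ne m\}&\le\tfrac\theta2|s|^2_{X_\theta}-n^2/2+O(n).
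\end{align*}
The implied constants do not depend on $s$.
\end{lemma}

\begin{lemma}[Settling]\label{l:set}
Let $\mathcal I\subset(0,\theta^*)$ be a compact interval, and let $0<\delta<1$. There are $j\ge1$ and $\kappa>0$ such that $j$ steps with $u_i=0$ give
\[
\log\E\, e^{\frac\theta2((1-\delta)\cost+|s_{j+1}|^2_{X_\theta})}\le\tfrac\theta2(1-\kappa)|s_1|^2_{X_\theta}+O(1),
\]
uniformly in $\theta\in\mathcal I$ and $s_1$.
\end{lemma}

The remaining lemmas serve the converse. Write $[\cdot]$ for rounding to the integer lattice, using a fixed basis of $\mathcal S$ for $s_i^x$. The true law of the outputs is $\PP$.

\begin{lemma}[Change of measure on a block]\label{l:block}
Let $0<\theta<\theta'<\theta^*$ and $\rho,\delta>0$. For every large $\ell$, there is $L_\ell<\infty$ with the following property. Given any code, message and past outputs, there are laws $\PP',\QQ$ of the next $\ell$ outputs and functions $\bar d,\bar\imath,\bar c$ of these outputs such that, $\PP'$-almost surely, $\bar d,\bar\imath,\bar c\in[0,L_\ell]$ and
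\begin{gather}
\log\frac{d\PP'}{d\PP}\le\bar d,\qquad\log\frac{d\PP'}{d\QQ}\le\bar\imath,\qquad\bar c\le\cost,\nonumber\\
\bar d+\rho\,\bar\imath-\tfrac{\theta'}2\bar c\le\ell\big(g_\theta(\rho)-\Lambda_0(\theta)+\delta\big).\label{half}
\end{gather}
The conditional densities that make up $\QQ$ depend on the message only through a \emph{record}. The record consists of an index in $\{1,\dots,\ell+1\}$ and the values $[s_i^x],[x_i]$ at no more than $\delta(\ell+\cost)$ times, which are determined by the index.
\end{lemma}

\begin{lemma}[Large risk parameters]\label{l:large}
(a) If $\theta^*=\infty$, there is $\theta_1$ such that $\breve\Lambda(\theta,R)=\infty$ for all $\theta>\theta_1$ and $R>0$.

(b) If $\theta>\theta^*$, there is $j_1$ such that, from any state and under any policy, the next $j_1$ steps cost more than $b\ge0$ with probability at least $e^{-\theta b/2-O(1+\sqrt b)}$.
\end{lemma}

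The function $\breve\Lambda$ is nonnegative, vanishes at $\theta=0$, and is at most $\Lambda_0(\theta)$ for $R\le0$. By separate convexity, it is therefore nondecreasing in both variables. We extend it by zero to $\theta<0$.

\begin{lemma}[Smoothing]\label{l:smooth}
Let $0<\eps<\bar\theta<\theta^*$ and $\bar R,a>0$. There is a separately convex $C^2$ function $\phi$ on $[\eps,\bar\theta]\times(-\infty,\bar R]$ with
\[
\min\{\breve\Lambda(\theta-3\eps,R-3\eps),\,a\}\le\phi(\theta,R)\le\breve\Lambda(\theta-\eps,R).
\]
\end{lemma}

\subsection{Proof of Theorem \ref{th:main}: achievability}
Fix $L>0$ and $0<\delta<1$, and put
\[
\Lambda_L(\theta,R)=\Lambda_0(\theta)+\max_{0\le\rho\le\theta L/2}\{\rho R-g_\theta(\rho)\}.
\]
This function is convex in $R$, and $0\le\Lambda_L\le\min\{\Lambda,\ \Lambda_0+\theta LR^+/2\}$.

A \emph{scheme} of length $n$ starts from a state $s$ and a budget $b\in\mathbb R$ known to both terminals. It sends $\mathbf r$ nats from a stream of fair bits, where $\mathbf r$ may be random. It \emph{fails at nominal rate $R$} if a bit is decoded wrongly or if $\cost+L(nR-\mathbf r)^+>b$. Thus each missing nat is charged as $L$ units of cost.

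Call $(\theta,R,a)$, with $a\ge0$, \emph{attainable} if the following holds for all $\eps,\beta>0$ and all large $n$. For every $s$ and every $b\le\beta n$, some scheme fails with probability at most
\begin{equation}\label{att}
\exp\Big\{\tfrac\theta2|s|_{X_\theta}^2-\tfrac\theta2(1-\delta)b+n(a+\eps)\Big\}.
\end{equation}
An infimum of attainable values of $a$ is attainable.

\emph{Rule 1.} The triple $(\theta,R,\Lambda_L(\theta,R))$ is attainable. If $(\theta,R_2,a)$ is attainable and $0\le t\le1$, then so is
\[
\big(\theta,\ tR_1+(1-t)R_2,\ t\Lambda_L(\theta,R_1)+(1-t)a\big).
\]
The first claim follows from Lemma~\ref{l:dual}(c), Lemma~\ref{l:code} and Markov's inequality. For the second, run the elementary code for $\lfloor tn\rfloor$ steps, and subtract its cost and its charge from $b$. After decoding correctly, the observer knows all past inputs, and hence the new state and budget. Continue with the scheme for $(\theta,R_2,a)$, and average \eqref{att} using the first bound of Lemma~\ref{l:code}. By the second bound, the decoding error is negligible relative to \eqref{att}, because $b\le\beta n$.

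\emph{Rule 2.} Let $\Theta\subset(0,\theta^*)$ be finite, and take $\kappa$ from Lemma~\ref{l:set} for its convex hull. Call $\Theta$ \emph{fine} if $(1-\kappa)\theta'X_{\theta'}\preceq\theta X_\theta$ for all neighbors $\theta,\theta'$ in $\Theta$. Since $X_\theta$ is continuous with constant kernel, every finite set has a fine refinement.

Let $\theta^-<\theta<\theta^+$ be consecutive points of a fine set, with $\theta=\mu\theta^-+(1-\mu)\theta^+$. If both $(\theta^\pm,R,a^\pm)$ are attainable, then so is $(\theta,R,\mu a^-+(1-\mu)a^+)$. Indeed, precede each of the two schemes by its settling steps. The first term of \eqref{att} then becomes at most $\frac\theta2|s|^2_{X_\theta}$ for both. Given $b$, use the scheme with the smaller bound. That bound is at most the weighted geometric mean of the two.

\emph{Iteration.} On a fine set $\Theta$, start with $w^0=\Lambda_L$ and keep the two endpoints of $\Theta$ fixed. At interior points, let $w^{l+1}(\theta,\cdot)$ be the convex hull in $R$ of
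\[
\min\big\{\Lambda_L(\theta,\cdot),\ \mu w^l(\theta^-,\cdot)+(1-\mu)w^l(\theta^+,\cdot)\big\}.
\]
Both entries are convex in $R$, so the hull mixes one point of each. Rules 1 and 2 then show, by induction, that every $(\theta,R,w^l(\theta,R))$ is attainable. The $w^l$ decrease, and each dominates every separately convex minorant of $\Lambda_L$ on $\Theta\times\mathbb R$. Their limit $w_\Theta$ is therefore the largest such minorant.

The functions $w_\Theta$ decrease as $\Theta$ grows. Hence $w(\theta,R)=\inf_{\Theta\ni\theta}w_\Theta(\theta,R)$ is attainable, finite and separately convex on $(0,\theta^*)\times\mathbb R$. Such a function is continuous. It tends to zero as $\theta\to0$, because $\Lambda_L$ does. It follows that $w\le\breve\Lambda$.

Now take $s=0$ and $b=np$. If the scheme does not fail, then $\cost\le np$ and $\mathbf r\ge n(R-p/L)$. Use that many initial nats of the stream as the message, and freeze the other bits at their best values. This gives codes of rate $R-p/L-o(1)$ with exponent at least $(1-\delta)\theta p/2-\breve\Lambda(\theta,R)$. A diagonal choice of $\theta$, $L\to\infty$ and $\delta\to0$ completes the proof. \hfill$\square$

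\subsection{Proof of Theorem \ref{th:main}: converse}
Let $\bar E=\bar E(R,p)$ be the right side of \eqref{main}. By Lemma~\ref{l:large}(a), only a bounded range of $\theta$ matters, so $\bar E$ is finite. It is also upper semicontinuous. Indeed, let $(R_j,p_j)\to(R,p)$, with near-maximizers $\theta_j\to\theta_\infty$. For every $\theta<\theta_\infty$, monotonicity and lower semicontinuity give $\liminf\breve\Lambda(\theta_j,R_j)\ge\breve\Lambda(\theta,R)$. Now let $\theta\uparrow\theta_\infty$.

Below, $o_\eps(1)$ denotes terms that vanish when $n\to\infty$ and then $\eps\to0$.

\emph{Step 1: a potential.} Fix a small $\eps>0$. Put $\bar\theta=\theta^*-\eps$ if $\theta^*<\infty$, and $\bar\theta=2(\bar E+1)/\eps$ otherwise. Choose $\tau\in(0,\eps]$ with $\tau\Lambda_0(\bar\theta)\le\eps$. Let $\vartheta_j=j\eps/2$, $j\ge1$, be the grid points in $(0,\bar\theta]$. By Lemma~\ref{l:dual}(a), we can choose $\bar R>R/\tau$ above all feasible rates at all grid points. Take $\phi$ from Lemma~\ref{l:smooth} with $a=\bar\theta(p+\eps)$, and define
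\[
\Phi(t,r,b)=\max_{\eps\le\theta\le\bar\theta}\Big\{\frac{\theta b}2-t\,\phi\Big(\theta,\frac rt\Big)-\eps\frac{\theta^2}{\bar\theta^2}\Big\},\qquad t\ge\tau,\quad r\le R .
\]
The arguments stand for the remaining time, information and budget. The lower bound on $\phi$ and upper semicontinuity give
\begin{equation}\label{init}
\Phi(1+\tau,R-\eps,p+\eps)\le\bar E+o_\eps(1).
\end{equation}

Convexity of $\phi$ in $\theta$ makes the maximizer $\theta$ unique. So $\Phi$ is $C^1$. With $\rho=\partial_R\phi(\theta,r/t)$,
\[
\partial_b\Phi=\theta/2,\qquad\partial_r\Phi=-\rho,\qquad\partial_t\Phi=\rho\, r/t-\phi(\theta,r/t).
\]
The function $\phi(\theta,\cdot)$ is convex and bounded on $(-\infty,0]$, so $\rho$ lies in a fixed interval $[0,\bar\rho]$.

Let $\vartheta_{j+1}$ be the largest grid point not exceeding $\theta$. Then $\vartheta_j\ge\theta-\eps$, so $\phi(\theta,\cdot)\le\Lambda(\vartheta_j,\cdot)$. By convexity in $R$, the tangent to $\phi(\theta,\cdot)$ at $r/t$ also lies below $\Lambda(\vartheta_j,\cdot)$. Evaluating it at $r(Z)$ for each feasible $Z$ gives
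\begin{equation}\label{super}
g_{\vartheta_j}(\rho)-\Lambda_0(\vartheta_j)\le\partial_t\Phi .
\end{equation}

\emph{Step 2: an adaptive change of measure.} Fix $\delta\in(0,\eps]$, small enough for Step 3. Choose a finite grid of positive numbers such that rounding any $\rho\in[0,\bar\rho]$ up to the grid increases each $g_{\vartheta_j}$ by at most $\delta$. Choose $\ell$ large enough for Step 3, and for Lemma~\ref{l:block} with every combination of grid values.

Given a code, divide time into blocks of length $\ell$, leaving $O(1)$ steps at the end. If $\theta^*<\infty$, leave at least the $j_1$ steps of Lemma~\ref{l:large}(b) for $\theta^*+\eps$. Start from $(t,r,b)=(1+\tau,R-\eps,p+\eps)$. Before each block, compute $\theta,\rho,j$ as in Step 1. Apply Lemma~\ref{l:block} with $\vartheta_j$, $\vartheta_{j+1}$ and the rounded $\rho$. After the block, subtract $(\ell,\bar\imath,\bar c)/n$ from $(t,r,b)$. Use the true law once $\sum\bar c>np$, and also in the final steps. This defines a law $\PP'$ of $(m,y^n)$ with $m$ uniform.

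The point $(t,r,b)$ stays in a compact set independent of $n$, and it moves by $O(1/n)$ per block. By \eqref{half} and \eqref{super}, each block changes $\sum\bar d+n\Phi$ by
\[
\bar d+\rho\,\bar\imath-\tfrac\theta2\bar c-\ell\,\partial_t\Phi+o(1)\le2\delta\ell+o(1).
\]
The rounding is harmless here because $\bar\imath,\bar c\ge0$. Together with \eqref{init}, this shows that $\PP'$-almost surely, after the last modified block,
\begin{equation}\label{pot}
\tfrac1n\textstyle\sum\bar d+\Phi(t,r,b)\le\bar E+o_\eps(1).
\end{equation}
For large $n$ we have $b\ge0$. Since $\phi(\eps,\cdot)=0$, it follows that $\Phi\ge-\eps$. Hence $\sum\bar d\le n(\bar E+o_\eps(1))$.

\emph{Step 3: success with little information is unlikely.} Let $\mathcal B$ be the event that the code succeeds and $\sum\bar\imath\le n(R-\eps)$. Collect the grid choices and records of all blocks in a list $\gamma$. Include the rounded values for the final steps, and treat those steps as \emph{revealed}, in the sense of the proof of Lemma~\ref{l:block}. Each fixed $\gamma$ defines a probability law $\QQ_\gamma$ of $y^n$ that does not depend on $m$. On $\mathcal B$, the density of $y^n$ given $m$ under $\PP'$ is at most $e^{n(R-\eps)+O(1)}$ times that of $\QQ_\gamma$.

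On $\mathcal B$, the total cost is at most $np$. So $\gamma$ contains $O(\delta n)$ rounded coordinates whose squares sum to $O(n)$, with constants depending only on the system and $p$. There are $e^{O(\delta\log(1/\delta))n}$ such integer vectors. The indices and grid choices take $(O(\ell))^{n/\ell}$ values. For $\delta$ small and then $\ell$ large, at most $e^{n\eps/2}$ lists occur on $\mathcal B$. The decoding regions are disjoint, so summing over $m$ and $\gamma$ gives
\[
\PP'(\mathcal B)\le M_n^{-1}e^{n(R-\eps)+n\eps/2+O(1)}\to0 .
\]

\emph{Step 4: the remaining case.} Let $\mathcal G$ be the event that $\sum\bar c\le np$ and $\sum\bar\imath>n(R-\eps)$. On $\mathcal G$, we end with $r<0$ and $t=\tau+O(1/n)$. Using $\theta=\bar\theta$ in the definition of $\Phi$, \eqref{pot} gives
\[
\tfrac1n\textstyle\sum\bar d+\bar\theta b/2\le\bar E+o_\eps(1),\qquad b=p+\eps-\tfrac1n\sum\bar c\ge\eps .
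\]
If $\theta^*=\infty$, this contradicts the choice of $\bar\theta$, so $\PP'(\mathcal G)=0$. If $\theta^*<\infty$, Lemma~\ref{l:large}(b) shows that the final steps break the budget with conditional probability at least $e^{-n(\theta^*+\eps)b/2-O(\sqrt n)}$.

Outside $\mathcal B\cup\mathcal G$, the code fails. Combining the cases,
\[
P_{\mathrm f}\ge\E'\big[e^{-\sum\bar d}\,\mathbf 1\{\text{failure}\}\big]\ge e^{-n(\bar E+o_\eps(1))}\big(1-\PP'(\mathcal B)\big).
\]
Letting $n\to\infty$ and then $\eps\to0$ proves $E\le\bar E$. \hfill$\square$

\subsection{Proofs of Corollary \ref{cor} and Theorems \ref{th:env} and \ref{th:arma}}
\begin{proof}[Proof of Corollary \ref{cor}]
Let $T_\theta=\diag(I,\sqrt\theta I)$. Let $\cM^0$ be the limit, as $\theta\to0$, of \eqref{full} multiplied on the right by $T_\theta$. Change the input variable from $x$ to $\Omega^{1/2}(x+K_cs)$, evaluated at $\theta=0$. The upper bound \cite[Thm.~1]{RS} then provides $Z\succeq0$ with
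\[
Z_{11}\preceq\sigma(\cM^0Z\cM^{0T}),\qquad\Tr Z_{22}\le p-\Tr(K^TX_0K),\qquad\lambda(\cM^0Z\cM^{0T})>R .
\]
The first constraint and the stability of $F-KH$ force $Z_{11}$ to be supported on $\mathcal S$, so we restrict to $\mathcal S$. There, placing all closed-loop poles outside the unit circle gives a small matrix that satisfies both constraints strictly. Since $\sigma$ is concave, we may assume that $Z$ does too.

For small $\theta$, the projection of $T_\theta ZT_\theta$ onto the minimal realization is then feasible, with rate above $R$. Hence $\Lambda(\theta,R)\le\frac\theta2(\Tr(K^TX_0K)+\Tr Z_{22})+o(\theta)<\theta p/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:arma}]
White noise was treated in Section~\ref{s:ex}, so let $\alpha\ne\beta$. Then $\cM_\theta$ has one state, transfer function $\theta^{-1/2}(z+\beta)/(z+\alpha)$, and determinant $-\beta D$. Normalize a minimizer of \eqref{dual} to $\Sigma=1$. If $N=\cM_\theta\cM_\theta^T$, then $\beta^2D^2=\det N\ge N_{22}\ge D^2$, which is false. By Lemma~\ref{l:dual}(b), $Z_\rho$ has rank at most one.

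Write $Z=WW^T$, with $W=(W_\eta,W_u)^T$ and $\cM_\theta W=(W_+,W_y)^T$. This $Z$ is balanced with rate $R>0$ exactly when, for some $a=\pm e^R$,
\[
W_+=aW_\eta,\qquad a^2(1+W_u^2)=1+W_y^2 .
\]
The first equation gives $W_y^2=W_u^2/(\theta\nu)$, where $\nu=(a+\alpha)^2/(a+\beta)^2$. The second is then solvable exactly when $f_\nu(\theta,R)<\infty$, and it gives $\lambda(Z)=f_\nu(\theta,R)$.

Put $f(\theta,R)=f_{\nu_R}(\theta,R)$, with $f=0$ for $R\le0$. We have shown that $\Lambda\le f$. At $R=g_\theta'(\rho)$, both equal the Legendre transform of $g_\theta$. Since $\lambda(Z_\rho)\le\rho\, r(Z_\rho)\to0$ as $\rho\to0$, we have $g_\theta'(0+)=0$. So equality holds for all $R<r_\infty:=g_\theta'(\infty)$. For $R>r_\infty$ no $Z$ is feasible with that rate, so $\Lambda=f=\infty$. If $r_\infty>0$, the formula for $f$ forces $f\to\infty$ as $R\uparrow r_\infty$.

Thus $\Lambda=f$, and this function is convex in $R$. It is also convex in $\theta$ and lower semicontinuous, so $\breve\Lambda=f$. Rescaling $\theta$ in \eqref{main} completes the proof.
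\end{proof}

\begin{proof}[Proof of Theorem \ref{th:env}]
Take the preceding $f$ with $\alpha=0.9$ and $\beta=0$, so that $\nu_re^{2r}=(e^r-0.9)^2$. Let $r_0=\log1.2$ and $y=0.09\theta/(1-0.09\theta)$. As $y\to\infty$, the partial derivatives at $r_0$ satisfy
\[
f_r\sim4y,\qquad f_{rr}\sim32y^2,\qquad\theta f_{\theta r}\sim4y^2,\qquad\theta^2f_{\theta\theta}\sim y^2/2 .
\]
Fix $\theta_0$ with $y$ large. Put $\rho(\theta)=\theta\nu/(1-\theta\nu)$ for $\theta<1/\nu$, and $\rho=\infty$ otherwise. Choose $\nu$ so that $\rho(\theta_0)=f_r(\theta_0,r_0)$. Since $\theta\rho'=\rho(1+\rho)\sim16y^2$, at $(\theta_0,r_0)$ we have
\begin{equation}\label{neg}
f_{\theta\theta}-(\rho'-f_{\theta r})^2/f_{rr}\sim-4y^2/\theta_0^2<0 .
\end{equation}

Place this channel in parallel with $l$ white-noise channels of variance $\nu$. By Remark~\ref{rem:par}, as $l\to\infty$ the resulting functions $\Lambda$ decrease to
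\[
\Lambda_\infty(\theta,R)=\min_{0\le r\le R}\{f(\theta,r)+\rho(\theta)(R-r)\},
\]
where $\infty\cdot0=0$. Suppose the claimed inequality fails for all $l,R,p$. By Theorem~\ref{th:main}, the closed convex hull of $\Lambda$ in $\theta$ then equals $\breve\Lambda$ for each $l$, and so it is convex in $R>0$. Convex hulls commute with decreasing limits, and $\theta_0$ is interior to the domains for large $l$. Hence the convex hull $\Lambda_\infty^c$ of $\Lambda_\infty$ in $\theta$ has $\Lambda^c_\infty(\theta_0,\cdot)$ convex.

Let $\varphi(\theta)=\max_{r\ge0}\{\rho(\theta)r-f(\theta,r)\}$. For $R>r_0$ and $\theta$ near $\theta_0$, we have $\Lambda_\infty=\rho(\theta)R-\varphi(\theta)$. Its second derivative in $\theta$ at $\theta_0$ is $(R-r_0)\rho''$ plus \eqref{neg}. So $\Lambda_\infty^c(\theta_0,R)<\rho(\theta_0)R-\varphi(\theta_0)$ for $R$ slightly above $r_0$.

For all large $R$, however, equality holds, because the tangent at $\theta_0$ supports $\Lambda_\infty(\cdot,R)$. To check this, fix $\theta_2\in(\theta_0,1/\nu)$. On $[0,\theta_2]$ we have $\Lambda_\infty\ge\rho R-\varphi$, where $\rho$ is strongly convex and $\varphi$ is bounded and is $C^2$ near $\theta_0$. Beyond $\theta_2$, $f$ is finite only for bounded $r$, so $\Lambda_\infty\ge\rho(\theta)(R-O(1))$.

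A convex function that agrees with a line for all large $R$ cannot lie below that line elsewhere. This is the required contradiction.
\end{proof}

\section{Proofs of the Technical Lemmas}\label{s:pf}
\begin{proof}[Proof of Lemma \ref{l:dual}]
Write $\cM=\cM_\theta$ and $Y=\cM Z\cM^T$. For any given pair $(\Sigma,N)$, a change of state coordinates makes $\Sigma=I$. Then $N\succeq I$ and $\cM^TN^{-1}\cM\preceq I$.

\emph{Weak duality.} We have $\det(I+Z)=\det(I+Z_{22})\det(I+\sigma(Z))$, and likewise for $Y$. Also $\det(I+Z)\ge\det(I+N^{-1}Y)$. So, for feasible $Z$,
\[
2r(Z)\le\log\frac{\det(I+Y)}{\det(I+Z)}\le\log\det N-\log\frac{\det(N+Y)}{\det(I+Y)}\le\log\det N-\sum_{j=1}^q\log(1+\mu_j).
\]
Here the $\mu_j$ are the eigenvalues of $(I+Y_{22})^{-1}\Psi$, and the last step uses monotonicity of Schur complements. This proves (a).

If $\Psi\succ0$, then $2(r(Z)+\lambda(Z))=\log\det\Psi-\sum_j\log\mu_j$. Write $\rho r-\lambda=(1+\rho)r-(r+\lambda)$, and use $(1+\rho)\log(1+\mu)-\log\mu\ge2h(\rho)$. This gives ``$\le$'' in \eqref{dual}.

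\emph{A minimizer exists.} With $\Sigma=I$, we have $\det\Psi\le\det N_{22}\le\det N$. So the braces in \eqref{dual} are at least $\frac\rho2\log\det N$. Along a minimizing sequence, the normalized $N$, $\Psi^{-1}$ and $\cM$ are therefore bounded. A subsequential limit of these realizations has the same transfer function and the same order as $\cM$. It is thus minimal and similar to $\cM$, so the minimum is attained.

\emph{Optimality conditions.} Normalize a minimizer to $\Sigma=I$. Put $\Delta=N-I$ and $\Gamma=\diag(0,\Psi^{-1})$. The constraints \eqref{lmi} are linear matrix inequalities and are strictly feasible. Hence there are multipliers $P_1,P_2\succeq0$ such that, with $U=\cM^TP_2\cM$,
\[
T:=N^{-1}-P_2=P_1+\frac{\Gamma}{1+\rho},\quad (P_1)_{11}=(I-U)_{11},\quad P_1\Delta=0,\quad P_2N=P_2\cM\cM^T .
\]

We claim that $T\succ0$. Every vector in $\ker T$ has the form $(a,0)$, and then $a^T(I-U)_{11}a=0$. Since $I-U=(I-\cM^TN^{-1}\cM)+\cM^TT\cM$, it follows that $(Aa,Ca)\in\ker T$. By induction, $CA^ja=0$ for all $j$. Observability gives $a=0$, proving the claim.

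Now $T\Delta=\Gamma\Delta/(1+\rho)$, and $\Gamma\Delta$ is idempotent of rank $q$. So $\Delta$ has rank $q$.

\emph{A balanced optimizer.} The nonzero eigenvalues of $U$ are those of $P_2N$. They are less than one because $P_2\prec N^{-1}$. Put $Z=\sum_{j\ge1}U^j$. Its rank is at most that of $P_2$, which gives the stated rank bound. Since $\cM U^j\cM^T=N(P_2N)^j$ for $j\ge1$, we get $N+Y=T^{-1}$. Using $\Gamma\Delta\Gamma=\Gamma$,
\[
(I+Y)^{-1}=\sum_{j\ge0}(T\Delta)^jT=P_1+\Gamma/\rho,\qquad(I+Z)^{-1}=I-U .
\]
The $(1,1)$ blocks of these two inverses agree. They equal $(I+\sigma(Y))^{-1}$ and $(I+\sigma(Z))^{-1}$, so $Z$ is balanced.

The first identity gives $(I+Y)\Gamma\Delta=\rho\Delta$, whose $(2,2)$ block reads $I+Y_{22}=\rho\Psi$. Moreover, $\det(I+Z)=1/\det(TN)$ and $\det(I+Y)=(\frac\rho{1+\rho})^q/\det T$. Hence
\[
2r(Z)=\log\det N+q\log\frac\rho{1+\rho},\qquad 2(r(Z)+\lambda(Z))=\log\det(\rho\Psi).
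\]
So $\rho\, r(Z)-\lambda(Z)$ equals the right side of \eqref{dual}. This proves (b).

\emph{Part (c).} The function $g_\theta$ is convex, while $g_\theta+qh$ is concave by \eqref{dual}. As $h$ is smooth, $g_\theta$ is $C^1$, and its supporting line at $\rho$ has slope $r(Z_\rho)$.

In the last identity, ``$\le$'' follows from the definition of $g_\theta$. Suppose the maximum is attained at some $\rho>0$. Then either $r(Z_\rho)=R$, or $\rho=a$ and $r(Z_\rho)\le R$. In both cases $Z_\rho$ gives equality. If the maximum is attained at $0$, then $r(Z_\rho)\ge R$ for all $\rho>0$, and $\lambda(Z_\rho)\le\rho\, r(Z_\rho)\to0$ as $\rho\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:code}]
Factor $Z=WW^T$, where $W=\binom{W_\eta}{W_u}$ has $d$ columns, and write $\cM_\theta W=\binom{W_+}{W_y}$. Put $N_u=I+W_u^TW_u$ and $N_y=I+W_y^TW_y$. Balance means $W_\eta N_u^{-1}W_\eta^T=W_+N_y^{-1}W_+^T$. So $W_+N_y^{-1/2}=W_\eta N_u^{-1/2}\mathcal O$ for some orthogonal $\mathcal O$. The matrix $\cA=N_u^{-1/2}\mathcal ON_y^{1/2}$ satisfies
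\[
W_+=W_\eta\cA,\qquad\cA^TN_u\cA=N_y,\qquad\log|\det\cA|=r(Z).
\]

Let $n'=n-k$. Take a maximal set of points $\omega_1(m)$ in the unit ball of $\mathbb R^d$ whose images under $\cA^{n'}$ are more than $2n$ apart. Balls of radius $2n$ around these images cover the image of the unit ball. So there are at least $e^{n'r(Z)}(2n)^{-d}$ points. Keep at least half of them, so that their number is a power of two.

Use \eqref{chan} with $\bar s_1=s$. By controllability, $k$ bounded inputs $u_i$ steer $\eta$ from $0$ to $W_\eta\omega_1(m)$. Then restart the clock, and put $\hat\eta_1=0$ and $\Psi_Z=I+W_yW_y^T$. For $i\le n'$, use
\begin{gather*}
u_i=W_u\omega_i,\qquad\tilde z_i=z_i-C\hat\eta_i,\\
\omega_{i+1}=\cA(\omega_i-W_y^T\Psi_Z^{-1}\tilde z_i),\qquad\hat\eta_{i+1}=A\hat\eta_i+W_+W_y^T\Psi_Z^{-1}\tilde z_i .
\end{gather*}
By induction, $\eta_i-\hat\eta_i=W_\eta\omega_i$ and $\tilde z_i=W_y\omega_i+v_i$. Also $\omega_{n'+1}=\cA^{n'}\omega_1(m)-o$, where the vector $o$ depends only on $\tilde z^{n'}$. The observer chooses the message whose image is nearest to $o$. An error requires $|\omega_{n'+1}|\ge n$.

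Completing the square gives
\[
|\omega_{i+1}|^2+|W_u\omega_{i+1}|^2+|\tilde z_i|^2_{\Psi_Z^{-1}}=|\omega_i|^2+|v_i|^2 .
\]
Hence $\sum(|u_i|^2-|v_i|^2)\le O(1)-|\omega_{n'+1}|^2-\sum|\tilde z_i|^2_{\Psi_Z^{-1}}$. For each message, the map from $v$ to $\tilde z$ has unit Jacobian. Therefore
\[
\E^\theta e^{\frac12\sum|u_i|^2}\le O(1)\,(\det\Psi_Z)^{n'/2}\,\frac1{M_n}\,\sup_o\sum_me^{-|\cA^{n'}\omega_1(m)-o|^2/2}.
\]
The sum is $O(1)$ because the images are separated. Since $\frac12\log\det\Psi_Z=r(Z)+\lambda(Z)$, the first bound follows from \eqref{tilt}. For the second, take $\zeta$ in \eqref{tilt} to be the indicator of an error. Each remaining term of the sum is then at most $e^{-n^2/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:set}]
By \eqref{tilt}, it suffices to show that $\E^\theta e^{-\theta\delta\cost/2}\le e^{-\kappa\theta|s_1|_X^2/2}$. Under $\E^\theta$, the mean trajectory $\bar s_i$ is the one with $u=v=0$. By \eqref{square}, its cost is at least $|s_1|_X^2-|\bar s_{j+1}|_X^2$.

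The matrix driving this trajectory is stable, is continuous in $\theta$, and leaves $\mathcal N=\ker X$ invariant. So one $j$ makes this cost at least $\frac12|s_1|_X^2$ for all $\theta\in\mathcal I$.

Now $\cost=|a+\zeta|^2$, where $|a|^2$ is the cost of the mean trajectory and $\zeta$ is centered Gaussian with uniformly bounded covariance. The Gaussian integral gives $\E^\theta e^{-\theta\delta\cost/2}\le e^{-\kappa\theta|a|^2}$ for some $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:block}]
Take a minimizer of \eqref{dual} with $\Sigma=I$. By the rank statement, $N=I+\binom{K_Y}I\Psi\binom{K_Y}I^T$ for some $K_Y$. Choose $j_0$ with $\theta'X_{\theta'}^{(j_0)}\succeq\theta X_\theta$. This is possible because $X_{\theta'}^{(j)}\succeq X_\theta^{(j)}\uparrow X_\theta$ and $\theta'>\theta$.

We define a law $\PP^\circ$ and the law $\QQ$ one step at a time. Let $\mathsf d_i$ and $\mathsf i_i$ be the logarithms of the conditional density ratios of $\PP^\circ$ to $\PP$ and to $\QQ$ at step $i$. Let $\mathsf d$ and $\mathsf i$ be their sums over the block.

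Some steps are \emph{revealed}. At such a step, $y_i$ is Gaussian under $\PP^\circ$, with mean linear in $(s_i,x_i)$. The law $\QQ$ evaluates that mean at $(s_i^y+[s_i^x],[x_i])$ and doubles the covariance. Then $\mathsf i_i\le O(1)$ for every value of $y_i$.

\emph{Opening.} The first $k$ steps follow the true law and are revealed.

\emph{Main part.} In steps $k+1,\dots,\ell-j_0$, use \eqref{chan} with the initial guess $s_{k+1}^y+[s^x_{k+1}]$. Put
\[
\hat\eta_{k+1}=0,\qquad\tilde z_i=z_i-C\hat\eta_i,\qquad\hat\eta_{i+1}=A\hat\eta_i+K_Y\tilde z_i,\qquad\xi_i=\eta_i-\hat\eta_i .
\]
Then $|\xi_{k+1}|=O(1)$ and $\cM_\theta\binom{\xi_i}{u_i}-\binom{K_Y}I\tilde z_i=\binom{\xi_{i+1}}{-v_i}$. Let $\Xi=I+K_Y^TK_Y+\Psi^{-1}$, so that $\det\Xi=\det N/\det\Psi$. Completing the square in $\tilde z_i$ gives a linear function $\mu_i$ of $(\xi_i,u_i)$ with
\begin{equation}\label{diss}
|\xi_{i+1}|^2+|v_i|^2+|\tilde z_i|^2_{\Psi^{-1}}-|\tilde z_i-\mu_i|_\Xi^2=\big|\cM_\theta\tbinom{\xi_i}{u_i}\big|^2_{N^{-1}}\le|\xi_i|^2+|u_i|^2 .
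\end{equation}
Let $\tilde z_i\sim\mathcal N(\mu_i,(1+\rho)\Xi^{-1})$ under $\PP^\circ$, and $\tilde z_i\sim\mathcal N(0,\rho\Psi)$ under $\QQ$. The map $y_i\mapsto\tilde z_i$ has Jacobian $e^{-\Lambda_0(\theta)}$. Using \eqref{dual}, and then \eqref{diss} and \eqref{square},
\begin{align*}
2(\mathsf d_i+\rho\,\mathsf i_i)-2(g_\theta(\rho)-\Lambda_0(\theta))&=|e_i|^2+|\tilde z_i|^2_{\Psi^{-1}}-|\tilde z_i-\mu_i|^2_\Xi\\
&\le\theta c_i+\theta|s_{i+1}|^2_{X_\theta}-\theta|s_i|^2_{X_\theta}+|\xi_i|^2-|\xi_{i+1}|^2 .
\end{align*}

\emph{Closing.} The last $j_0$ steps are revealed. At step $i$, define $v_i$ using $\theta'$ and $X_{\theta'}^{(\ell-i)}$, and make it standard Gaussian under $\PP^\circ$. Since $V\succeq I$, we have $2\mathsf d_i\le|e_i|^2-|v_i|^2$. By \eqref{square} and the choice of $j_0$, these steps contribute at most $\theta'\sum c_i-\theta|s_{\ell-j_0+1}|^2_{X_\theta}$ to $2\mathsf d$.

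The last term cancels the terminal term of the main part. Adding the three parts gives
\begin{equation}\label{path}
\mathsf d+\rho\,\mathsf i-\tfrac{\theta'}2\cost\le\ell(g_\theta(\rho)-\Lambda_0(\theta))+O(1),
\end{equation}
with a constant independent of $\ell$.

\emph{Truncation.} The cost $c_i$ is known before $y_i$ is drawn. We \emph{stop} at the first $i$ with $c_1+\dots+c_i>a_i$, for thresholds $a_i$ chosen below. From that step on, all steps follow the true law and are revealed. The index in the record is the stopping time, or $\ell+1$ if there is none.

Let $\mathcal E$ be the event that $\mathsf d\ge-2$, $\mathsf i\ge-2$, and all $\ell$ standardized Gaussian vectors drawn by $\PP^\circ$ have norm at most $a_0$. Each of the first two conditions fails with probability at most $e^{-2}$. So $\PP^\circ(\mathcal E)\ge\frac12$ for a suitable $a_0=a_0(\ell)$. Put
\[
\PP'=\PP^\circ(\,\cdot\mid\mathcal E),\qquad\bar d=\mathsf d^++\log2,\qquad\bar\imath=\mathsf i^++\log2 .
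\]

Suppose that $\mathcal E$ holds and there is no stop up to step $i$. Then the partial sums of $\mathsf d$ and $\mathsf i$ are at most a constant $b_i$ that depends on $a_0,\dots,a_i$ but not on later thresholds. This is clear for $i\le k$. For $i>k$, the bounded costs and noises of the opening bound $s_{k+1}$ modulo $\mathcal N$, by observability. The costs also bound the inputs. All of $u,\xi,\tilde z,v,e$ up to step $i$ are linear in these quantities, $\xi_{k+1}$ and the Gaussian draws, so they are bounded too.

If we stop at $i$, then $\mathsf d\le b_{i-1}$ and $\mathsf i\le b_{i-1}+O(\ell)$. Put $\bar c=a_i$. Choose $a_1,a_2,\dots$ successively, with $a_i\ge\ell/\delta$ and so large that \eqref{half} holds in this case. At most $\ell\le\delta\cost$ steps enter the record.

If we do not stop, put $\bar c=\cost\le a_\ell$. Then \eqref{path} gives \eqref{half} for large $\ell$, and only $k+j_0+1\le\delta\ell$ steps enter the record. In both cases, $\bar d,\bar\imath,\bar c$ are bounded by a constant $L_\ell$.
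\end{proof}

\begin{proof}[Proof of Lemma \ref{l:large}]
(a) If $\theta^*=\infty$, then $\theta K^TX_\theta K\prec I$ for all $\theta$, and monotonicity forces $X_\theta K=0$. So $X_\theta=X_0$, $V=I$, and the range of $K$ lies in $\mathcal N$. The matrix $\bar A$ acts as $F-KH$ on the invariant subspace $\mathcal N$, and as $F-GK_c$ modulo $\mathcal N$. It is therefore stable.

Thus $\cM_\theta$ realizes $\theta^{-1/2}$ times a fixed stable transfer function. For large $\theta$, the bounded real lemma gives a pair in \eqref{lmi} with $N=\diag(\Sigma,I)$. By Lemma~\ref{l:dual}(a), $\Lambda=\infty$ on a quadrant $\{\theta>\theta_1,R>0\}$. The function equal to $\infty$ on this quadrant and to $0$ elsewhere is lower semicontinuous and separately convex. It therefore lies below $\breve\Lambda$.

(b) Since $\theta>\theta^*$, there are $j$ and $e\ne0$ with $\theta|Ke|^2_{X_\theta^{(j)}}\ge|e|^2$. Put $j_1=j+1$. Let $\|(s_1,x_1,e^{j_1})\|^2$ be the minimum of the $j_1$-step cost over $x_2,\dots,x_{j_1}$. This is the square of a seminorm. By \eqref{open}, there is a unit vector $\bar e$ with $\|(0,0,\bar e)\|\ge\theta^{-1/2}$.

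Given $s_1,x_1$ and $t>0$, one of the two signs gives $\|(s_1,x_1,\pm t\bar e)\|\ge t\theta^{-1/2}$. Take $t=\sqrt{\theta b}+O(1)$. Whenever the noise lies in the unit ball around that point, the cost exceeds $b$ for all later inputs. The ball has probability at least $e^{-(t+1)^2/2-O(1)}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:smooth}]
Work in the half-plane $\theta\le\bar\theta$, and let $\mathcal D=\{(\theta,R):\breve\Lambda(\theta-\eps,R)<\infty\}$. This set is closed under decreasing either coordinate. Its complement lies in the positive quadrant.

Let $w(\theta,R)$ be the average of $\breve\Lambda(\theta-a_1,R-a_2)$ against a smooth density on $[2\eps,3\eps]^2$. At distance less than $\eps$ from $\mathcal D$, the function $w$ is finite, smooth and separately convex. It lies between $\breve\Lambda(\theta-3\eps,R-3\eps)$ and $\breve\Lambda(\theta-\eps,R)$. Let $\chi$ be a smooth cutoff equal to $1$ within distance $\eps/4$ of $\mathcal D$, and to $0$ beyond distance $\eps/2$. Put
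\[
\psi(\theta,R)=\iint_{\mathcal D^c}\big((\theta-\theta')^+\big)^3\big((R-R')^+\big)^3\,d\theta'\,dR' .
\]
The function $\psi$ is $C^2$, nonnegative and separately convex, and it vanishes on $\mathcal D$. Within $[\eps,\bar\theta]\times(-\infty,\bar R]$, the closure of $\{\chi\ne1\}$ is compact. On it, $\psi$, $\psi_{\theta\theta}$ and $\psi_{RR}$ are bounded away from zero. So $\phi=\chi w+\beta\psi$ has all the stated properties for large $\beta$.
\end{proof}

\section{Conclusion}\label{s:con}
We determined the reliability function of communication over LQG systems at all positive rates. As a special case, this gives the error exponent of state-space Gaussian feedback channels under an almost-sure energy constraint. One determinant duality produces both the elementary codes and the worst-case noise laws. The separately convex envelope accounts exactly for what the controller gains by tracking its budget. The subexponential factor remains open, as does the exponent for a cost that the controller cannot observe (Remark~\ref{rem}).

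\end{document}
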